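\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbf V}
\newcommand{\M}{\mathfrak M}
\newcommand{\B}{\mathrm B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\begin{document}
\title[Bilinear polynomial averages: a short proof]{A short proof of the
pointwise ergodic theorem for bilinear polynomial averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krause, Mirek and Tao on the averages
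\[ A_N(f,g)(x)=\frac1N\sum_{n=1}^N f(T^nx)\,g(T^{P(n)}x),\qquad \deg P\ge2. \]
It yields norm and pointwise convergence, the maximal inequality, and the
lacunary $r$-variational inequality for all $r>2$, whenever $f\in L^{p_1}$,
$g\in L^{p_2}$, $1<p_1,p_2<\infty$ and $\frac1{p_1}+\frac1{p_2}\le1$. On the
major arcs the average is split into a mean, which is handled by one chaining
lemma, and a covariance, which is summable over scales. No adelic or $p$-adic
analysis is used. The required cases of the Ionescu--Wainger theorem and of
Peluse's inverse theorem are proved in two appendices, so that only classical
estimates are quoted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Polynomial ergodic averages}
Let $(X,\mu)$ be a $\sigma$-finite measure space and let $T\colon X\to X$ be
invertible, bimeasurable and measure-preserving. We call $(X,\mu,T)$ a
\emph{measure-preserving system}. For a polynomial $P$ with integer
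coefficients and a real number $N\ge1$, put
\[ A_N(f,g)(x):=\E_{n\in[N]}f(T^nx)\,g(T^{P(n)}x), \]
where $[N]:=\Z\cap[1,N]$ and $\E$ denotes an average. The basic example is
$X=\Z$ with counting measure and $Tx=x+1$.

\subsection{Linear averages}
When $f=1$, almost everywhere convergence for $g\in L^p$, $1<p<\infty$, is
Bourgain's theorem \cite{B1}. The variational inequality for all $r>2$ is due
to Mirek, Stein and Trojan \cite{MST}, who used the multiplier theorem of
Ionescu and Wainger \cite{IW}. Kosz, Mirek, S\l omian and Zhang \cite{KMSZ}
recently shortened this theory by allowing arithmetic weights in the multiplier
theorem.

\subsection{Bilinear averages}
For bounded functions on a probability space, Bourgain \cite{B2} proved
pointwise convergence when $P$ is linear, and Furstenberg and Weiss \cite{FW}
proved norm convergence when $P(n)=n^2$. Our purpose is to reprove the
following result of Krause, Mirek and Tao \cite[Theorem 1.17]{KMT}.

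\begin{theorem}[Main theorem]\label{main}
Let $(X,\mu,T)$ be a measure-preserving system and let $P\in\Z[\mathrm n]$ have
degree $d\ge2$. Suppose that $1<p_1,p_2<\infty$,
$\frac1p:=\frac1{p_1}+\frac1{p_2}\le1$, $f\in L^{p_1}(X)$ and $g\in L^{p_2}(X)$.
\begin{itemize}
\item[(i)] (Norm convergence) $A_N(f,g)$ converges in $L^p(X)$ as $N\to\infty$.
\item[(ii)] (Pointwise convergence) $A_N(f,g)$ converges almost everywhere.
\item[(iii)] (Maximal inequality)
$\|\sup_N|A_N(f,g)|\|_p\lesssim_{p_1,p_2,P}\|f\|_{p_1}\|g\|_{p_2}$.
\item[(iv)] (Long variational inequality) If $r>2$, $\lambda>1$, and
$\D\subset[1,\infty)$ is $\lambda$-lacunary, then
\[ \|(A_N(f,g))_{N\in\D}\|_{L^p(X;\V^r)}
\lesssim_{p_1,p_2,r,P,\lambda}\|f\|_{p_1}\|g\|_{p_2}. \]
\end{itemize}
\end{theorem}

We know of two earlier proofs: the original one, and that of Kosz, Mirek,
Peluse, Wan and Wright \cite{KMPWW}, which covers any number of commuting
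transformations and polynomials of distinct degrees. The present proof compares
with them as follows.

\begin{enumerate}
\item In \cite[\S\S5, 7]{KMT} the major arc part is cut into paraproducts with
four parameters, which fall into four cases. Here there is one parameter $Q$,
and the cases are replaced by the identity \eqref{cov}.
\item In \cite[\S\S4, 8--10, Appendix C]{KMT} the bilinear estimate is proved
by a two-parameter Rademacher--Menshov inequality at small scales, and by
adelic sampling and a $p$-adic $L^2\times L^2\to L^{2+\eps}$ bound at large
scales. Here Lemma \ref{chain} treats all scales together. Small and large
scales are distinguished only in a linear estimate.
\item The minor arc estimate of \cite[\S6]{KMT} uses the Hahn--Banach theorem,
a second inverse theorem, and the $\ell^p$-improving estimates of \cite{HKLMY}.
In their place we use a truncation, a summation by parts, and the
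Hausdorff--Young inequality.
\item We do not need the inverse theorem for corners, the multilinear improving
theory, or the Sobolev smoothing estimate developed in \cite{KMPWW}.
\item Versions of the Ionescu--Wainger theorem and of Peluse's inverse theorem
\cite{P} are quoted without proof in \cite{KMT}. We prove the versions we need,
Theorems \ref{iw} and \ref{inv}, in the appendices. Everything that we quote
is listed in Section \ref{tools}.
\end{enumerate}

\subsection{Overview of proof}
On $\Z$ we approximate $A_N$ by a model operator $U_{Q,N}$, which sees only
frequencies near fractions of denominator at most $Q$. We prove three
estimates.
\begin{itemize}
\item[(a)] At a single scale, $A_N-U_{Q,N}$ has norm $O(Q^{-c})$ from
$\ell^2\times\ell^2$ to $\ell^1$.
\item[(b)] The variation of $U_{Q,N}$ in $N$ has norm $O(Q^\eps)$ for all the
exponents in question. This is a linear matter, because $U_{Q,N}$ is an average
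of products of two linear multipliers.
\item[(c)] The maximal function of $U_{Q,N}-U_{Q/2,N}$ has norm $O(Q^{-c})$
from $\ell^2\times\ell^2$ to $\ell^1$.
\end{itemize}
The theorem follows by interpolating and summing over dyadic $Q$.

The main point is that (c) needs no arithmetic information beyond (a). The
model is an integral over $t\in[0,1]$ of a bilinear expression in two symbols
depending on $t$. We write it as the same expression in the two mean symbols,
plus a covariance. The covariance vanishes when either frequency is at the
centre of its arc, so it can be summed over $N$. The main part of the mean term
is locally one fixed bilinear map, evaluated along two paths of bounded
$\rho$-variation in a Hilbert space of dimension at most $Q^2$. For $\rho$ near
$2$, such a path lies in an ellipsoid of Hilbert--Schmidt size $Q^\eps$.
Khintchine's inequality then bounds the supremum by the $L^1$ operator norm,
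which (a) controls.

\subsection{Sources of the ideas}
The general plan is that of \cite{KMT}: derive a minor arc estimate from an
inverse theorem, and interpolate a gain at $p_1=p_2=2$ against small losses
elsewhere. That paper also uses Khintchine's inequality in two variables, and
extracts an arithmetic bound from the single-scale one by testing. The use of
all fractions of denominator at most $Q$, with $N$ only a power of $Q$, comes
from \cite{KMPWW}. The freezing and chaining in Section \ref{max-sec} are a
bilinear form of Bourgain's proof of his multi-frequency lemma \cite{B1}; as
far as we recall, a multiparameter device with a similar purpose is used at
large scales in \cite{KMPWW}. Sources for the linear theory and for the
appendices are given where they are used.

\section{Notation}

\subsection{Constants, cutoffs and arcs}
Implied constants may depend on $P$, $\lambda$, the exponents under discussion,
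and an arbitrary $\eps>0$ when it appears. They never depend on $Q$, $N$ or
$\D$. The letter $c$ denotes a positive constant, varying between occurrences,
that depends only on $P,p_1,p_2,r$. A set of positive reals is
\emph{$\lambda$-lacunary} if the ratios of consecutive elements are at least
$\lambda$.

Write $e(\theta):=e^{2\pi i\theta}$, $\TT:=\R/\Z$, and
$\hat f(\xi):=\sum_xf(x)e(-x\xi)$ for $f\colon\Z\to\CC$. On a cyclic group
$G=\Z/M\Z$, norms and Fourier coefficients refer to the uniform probability
measure, and $\hat G:=\frac1M\Z/\Z$. Fix a smooth even
$\eta\colon\R\to[0,1]$ with $1_{[-1/2,1/2]}\le\eta\le1_{[-1,1]}$, and let
$\check\eta$ be its inverse Fourier transform.

Let $\Sigma_Q\subset\TT$ be the set of fractions of denominator at most $Q$. It
is $Q^{-2}$-separated and has at most $Q^2$ elements. The major arcs are
\[ \M(Q,L):=\{\xi\in\TT:\dist(\xi,\Sigma_Q)\le Q/L\}. \]
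If $\#G\lesssim N^d$, then
\begin{equation}\label{count}
\#(\hat G\cap\M(Q,N^d))\lesssim Q^3.
\end{equation}

\subsection{Variational norms}
For a sequence $a=(a_N)$ of scalars or Euclidean vectors, set
\[ \|a\|_{\V^r}:=\sup_N|a_N|+\sup_{N_0<\dots<N_J}
\Big(\sum_{j<J}|a_{N_{j+1}}-a_{N_j}|^r\Big)^{1/r}. \]
Splitting the index set into two intervals costs a constant factor. For
$2\le\rho\le r$,
\begin{equation}\label{var}
\|ab\|_{\V^r}\le\|a\|_{\V^r}\|b\|_{\V^r},\qquad
\|a\|_{\V^r}\lesssim\|a\|_{\ell^2},\qquad
\|a\|_{\V^r}\lesssim\|a\|_{\V^\rho}^{\rho/r}\|a\|_{\ell^\infty}^{1-\rho/r}.
\end{equation}

\subsection{Classical estimates}\label{tools}
We use the following four results.

\emph{Weyl's inequality} \cite[Proposition 4.3]{GT}. Let $0<\delta\le\frac12$
and $N'\le N$. If
$|\sum_{n\in[N']}e(\theta_1n+\dots+\theta_dn^d)|\ge\delta N$, there is a
positive integer $q\le\delta^{-O(1)}$ with
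$\dist(q\theta_j,\Z)\le\delta^{-O(1)}N^{-j}$ for all $j$. Taking $j=d$ and
$j=1$, and using $d\ge2$, we get
\begin{equation}\label{weyl}
\Big|\sum_{n\in[N']}e(\xi n+\zeta P(n))\Big|\ge\delta N\ \Longrightarrow\
\xi\in\M(\delta^{-O(1)},N),\ \ \zeta\in\M(\delta^{-O(1)},N^d).
\end{equation}

\emph{The large sieve} \cite[Theorem 7.7]{IK}. If $u$ is supported on $H$
consecutive integers, then
$\sum_{\alpha\in\Sigma_Q}|\hat u(\alpha)|^2\lesssim(H+Q^2)\sum_n|u(n)|^2$.

\emph{The Rademacher--Menshov inequality} \cite[Lemma 2.1]{MST}. One has
\begin{equation}\label{rm}
\|(a_j)_{0\le j\le2^s}\|_{\V^2}\lesssim|a_0|+\sum_{i=0}^s
\Big(\sum_{0\le j<2^{s-i}}|a_{(j+1)2^i}-a_{j2^i}|^2\Big)^{1/2}.
\end{equation}

\emph{L\'epingle's inequality for averages} \cite{JKRW}. If $1<q<\infty$ and
$\rho>2$, then
$\|(\E_{m\in[t]}F(\cdot+m))_{t\ge1}\|_{\ell^q(\Z;\V^\rho)}\lesssim\|F\|_q$.
Consequently, for $\lambda$-lacunary $t_j\ge1$,
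\begin{equation}\label{lep}
\Big\|\Big(\sum_{m\in\Z}t_j^{-1}\check\eta(m/t_j)F(\cdot+m)\Big)_j
\Big\|_{\ell^q(\Z;\V^\rho)}\lesssim\|F\|_q.
\end{equation}
Indeed, the terms $m\ge1$ sum to
$-\int_0^\infty(\check\eta)'(s)\frac{\lfloor st_j\rfloor}{t_j}
\E_{m\in[st_j]}F(\cdot+m)\,ds$, an empty average being zero, and
$\lfloor st_j\rfloor/t_j=s+O(1/t_j)$ has $\V^\rho$ norm $O(1+s)$. The terms
$m\le-1$ are symmetric, and the term $m=0$ is summable in $j$.

We also use the divisor bound and textbook harmonic analysis \cite{G}:
interpolation, Khintchine's inequality, van der Corput's lemma, and the
following two criteria. Let $\|\varphi\|_{M_k}$ be the norm of $\varphi$ as a
Fourier multiplier on $L^k(\R)$, $1<k<\infty$. Then
$\|\varphi\|_{M_k}\lesssim A$ provided that $|\varphi|\le A$ and either
$|\theta\varphi'(\theta)|\le A$ for all $\theta$ (Mikhlin) or
$\int_{|x|>2|h|}|\check\varphi(x-h)-\check\varphi(x)|\,dx\le A$ for all $h$
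(H\"ormander).

\section{Transferring to the integers}

From now on $A_N(f,g)(x)=\E_{n\in[N]}f(x+n)g(x+P(n))$ when $x$ lies in $\Z$ or
in a cyclic group.

\begin{theorem}[Variational estimate on the integers]\label{int}
Let $P,p_1,p_2,p,r,\lambda$ be as in Theorem \ref{main}, and let $\D$ be a
finite $\lambda$-lacunary set of positive integers. For finitely supported
$f,g\colon\Z\to\CC$,
\[ \|(A_N(f,g))_{N\in\D}\|_{\ell^p(\Z;\V^r)}\lesssim\|f\|_{p_1}\|g\|_{p_2}. \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{int}]
In (iv) we may take $\D$ finite, by monotone convergence. Each $A_N$ has norm
at most $1$ by H\"older's inequality, so we may discard the $O(1)$ smallest
scales. The integer parts of the others are $\sqrt\lambda$-lacunary, so we may
assume $\D\subset\Z$.

Now we use Calder\'on's argument \cite{C}. Let
$V(x):=\|(A_N(f,g)(x))_{N\in\D}\|_{\V^r}$, and let $K_0$ bound $n$ and $|P(n)|$
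for $n\in[\max\D]$. Theorem \ref{int} gives
\[ \sum_{|n|\le K}V(T^nx)^p\lesssim
\Big(\sum_{|n|\le K+K_0}|f(T^nx)|^{p_1}\Big)^{p/p_1}
\Big(\sum_{|n|\le K+K_0}|g(T^nx)|^{p_2}\Big)^{p/p_2}. \]
Integrate, apply H\"older's inequality, divide by $2K+1$, and let $K\to\infty$.
This proves (iv).

For the rest we may assume $f,g\ge0$, so that $\lfloor N\rfloor A_N(f,g)$ is
non-decreasing in $N$. Then $\sup_NA_N\le2\sup_jA_{2^j}$, which gives (iii). By
(iv), for each positive integer $s$ the sequence $A_{2^{j/s}}(f,g)$ converges
almost everywhere, necessarily to the limit of $A_{2^j}(f,g)$. By monotonicity,
the upper and lower limits of $A_N(f,g)$ are within a factor $2^{1/s}$ of this
limit. Letting $s\to\infty$ gives (ii), and dominated convergence gives (i).
\end{proof}

\section{Major arc decomposition: reducing to model operators}

For $\varphi\in C_c^\infty(\R)$, $f\in\ell^2(\Z)$ and $\alpha\in\TT$, define
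\[ f_{\varphi,\alpha}(x):=\int_\R\varphi(\theta)\hat f(\alpha+\theta)
e(x\theta)\,d\theta\qquad(x\in\R). \]
For integers $Q\ge2$ and $y$, let
\[ \Pi^{Q,y}_\varphi f(x):=\sum_{\alpha\in\Sigma_Q}e(\alpha(x+y))
f_{\varphi,\alpha}(x)\qquad(x\in\Z). \]
This is the Fourier multiplier with symbol
$\sum_{\alpha\in\Sigma_Q}e(\alpha y)\varphi(\xi-\alpha)$. Let
$\sigma(\alpha,\beta)$ be the mean of the periodic sequence
$e(\alpha n+\beta P(n))$, and put
\begin{equation}\label{B}
\begin{split}
\B^Q[\varphi,\psi](f,g)(x)&:=\E_{y\in[Q!]}\,\Pi^{Q,y}_\varphi f(x)\;
\Pi^{Q,P(y)}_\psi g(x)\\
&\phantom{:}=\sum_{\alpha,\beta\in\Sigma_Q}\sigma(\alpha,\beta)
e((\alpha+\beta)x)f_{\varphi,\alpha}(x)g_{\psi,\beta}(x).
\end{split}
\end{equation}
Our symbols will always be supported in $|\theta|<\frac12Q^{-2}$, so that
different $\alpha$ contribute orthogonally to $\Pi^{Q,y}_\varphi f$. The
\emph{model operator} is
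\[ U_{Q,N}:=\int_0^1\B^Q[\varphi^Q_{N,t},\psi^Q_{N,t}]\,dt, \]
where
\[ \varphi^Q_{N,t}(\theta):=\eta(N\theta/Q)\,e(tN\theta),\qquad
\psi^Q_{N,t}(\theta):=\eta(N^d\theta/Q)\,e(P(tN)\theta). \]
For a bilinear operator $B$ on $\Z$, we write $\|B\|$ for its norm from
$\ell^2\times\ell^2$ to $\ell^1$.

Define $\frac1{\tilde p_i}:=\frac1{p_i}+\tau(\frac1{p_i}-\frac12)$, with
$\tau>0$ so small that $1<\tilde p_1,\tilde p_2<\infty$. Then
$\frac1{\tilde p_1}+\frac1{\tilde p_2}\le1$, and $(p_1,p_2)$ is obtained by
interpolating between $(\tilde p_1,\tilde p_2)$ and $(2,2)$, with positive
weight on the latter. Fix an even integer $k$ with
$\tilde p_1,\tilde p_2\in[k',k]$, where $k'$ is the dual exponent, and set
\[ C_0:=3k+8d,\qquad \D_Q:=\{N\in\D:N\ge Q^{C_0}\}. \]
In the next three theorems $Q\ge2$ is a power of two.

\begin{theorem}[Single-scale estimate]\label{single}
If $N\ge Q^8$ is an integer, then $\|A_N-U_{Q,N}\|\lesssim Q^{-c}$.
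\end{theorem}

\begin{theorem}[Variational estimate with small loss]\label{loss}
If $\rho>2$, $q_1,q_2\in[k',k]$ and $\frac1q=\frac1{q_1}+\frac1{q_2}\le1$, then
\[ \|(U_{Q,N}(f,g))_{N\in\D_Q}\|_{\ell^q(\Z;\V^\rho)}
\lesssim Q^\eps\|f\|_{q_1}\|g\|_{q_2}. \]
\end{theorem}

\begin{theorem}[Maximal estimate with power gain]\label{gain}
If $Q\ge4$, then
\[ \Big\|\sup_{N\in\D_Q}|(U_{Q,N}-U_{Q/2,N})(f,g)|\Big\|_1
\lesssim Q^{-c}\|f\|_2\|g\|_2. \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{int}, assuming these]
We may assume $\D=\D_2$. Let $Q_N$ be the largest power of two with
$Q_N^{C_0}\le N$. Then
\[ A_N=(A_N-U_{Q_N,N})+U_{2,N}
+\sum_{Q=4,8,\dots}1_{N\in\D_Q}(U_{Q,N}-U_{Q/2,N}). \]
The first term has norm $O(Q_N^{-c})$ at the exponents $(2,2)$ and
$O(Q_N^\eps)$ at $(\tilde p_1,\tilde p_2)$. Its norm at $(p_1,p_2)$ is therefore
$O(N^{-c})$, which is summable over $\D$. Theorem \ref{loss} handles the second
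term.

Consider the $Q$th summand as an operator with values in $\V^r$. Combine
Theorem \ref{gain} with Theorem \ref{loss} for some $2<\rho<r$, using the last
inequality in \eqref{var} and H\"older's inequality. This shows that the
summand has norm $O(Q^{-c})$ at $(2,2)$. It has norm $O(Q^\eps)$ at
$(\tilde p_1,\tilde p_2)$. Complex interpolation gives $O(Q^{-c})$ at
$(p_1,p_2)$, and we sum over $Q$.
\end{proof}

The next three sections prove Theorems \ref{loss}, \ref{single} and \ref{gain},
in that order.

\section{The variational estimate: applying linear theory}

The following is a case of the weighted Ionescu--Wainger theorem of
\cite{KMSZ}. Appendix \ref{iw-app} gives a direct proof.

\begin{theorem}[Ionescu--Wainger theorem]\label{iw}
Let $k\ge2$ be any even integer, and let $\varphi$ be smooth and supported in
$|\theta|\le Q^{-3k}$. For $k'\le q\le k$, uniformly in $y\in\Z$,
\[ \|\Pi^{Q,y}_\varphi f\|_q\lesssim Q^\eps\|\varphi\|_{M_k}\|f\|_q. \]
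\end{theorem}

By Khintchine's inequality, any finite family of such symbols satisfies
\begin{equation}\label{sq}
\Big\|\Big(\sum_j|\Pi^{Q,y}_{\varphi_j}f|^2\Big)^{1/2}\Big\|_q\lesssim
Q^\eps\max_\pm\Big\|\sum_j\pm\varphi_j\Big\|_{M_k}\|f\|_q.
\end{equation}
The next proof combines a shifted square function, as in \cite{Lie} and
\cite[Appendix B]{KMT}, with the division of scales used in \cite{MST}. Compare
the seminorm multiplier theorems of \cite{KMPWW,KMSZ}.

\begin{proposition}[Linear variational estimate]\label{lin}
Let $(M_j)$ be a finite $\lambda$-lacunary sequence with $M_j\ge Q^{3k}$, and
let $\varphi_j(\theta):=\eta(M_j\theta)e(a_j\theta)$ with real $a_j=O(QM_j)$.
For $k'\le q\le k$ and $\rho>2$, uniformly in $y\in\Z$,
\[ \|(\Pi^{Q,y}_{\varphi_j}f)_j\|_{\ell^q(\Z;\V^\rho)}\lesssim Q^\eps\|f\|_q. \]
\end{proposition}

\begin{proof}
We first remove the shifts. Put $\eta_j:=\eta(M_j\,\cdot)$. Then
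\[ \sum_j|\varphi_j-\eta_j|(\theta)\lesssim
\sum_{j:\,M_j|\theta|\le1}\min(1,QM_j|\theta|)\lesssim\log Q. \]
The inverse Fourier transform $K_j$ of $\varphi_j-\eta_j$ satisfies
$\|K_j'\|_1\lesssim1/M_j$, $\|K_j\|_1\lesssim1$ and $\|xK_j\|_1\lesssim QM_j$.
Hence
\[ \sum_j\int_{|x|>2|h|}|K_j(x-h)-K_j(x)|\,dx\lesssim
\sum_j\min\Big(\frac{|h|}{M_j},1,\frac{QM_j}{|h|}\Big)\lesssim\log Q. \]
Thus $\|\sum_j\pm(\varphi_j-\eta_j)\|_{M_k}\lesssim\log Q$. By \eqref{sq} and
\eqref{var}, we may replace $\varphi_j$ by $\eta_j$.

Let $L:=(Q!)^{3k}$. There are $O(Q^2)$ indices with $M_j\le8L$. For these,
\eqref{rm} bounds the variation by one term and $O(\log Q)$ square functions of
differences $\eta_{j_{i+1}}-\eta_{j_i}$ along subsequences. Every sum
$\sum_i\pm(\eta_{j_{i+1}}-\eta_{j_i})$ is bounded by $\|\eta'\|_1$, and by
lacunarity it satisfies Mikhlin's condition with constant $O(1)$. So \eqref{sq}
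gives the required bound.

For the indices with $M_j>8L$, let $F:=\Pi^{Q,y}_{\eta(4L\,\cdot)}f$, so that
$\|F\|_q\lesssim Q^\eps\|f\|_q$. Since $\Sigma_Q\subset\frac1L\Z/\Z$, we obtain
$\Pi^{Q,y}_{\eta_j}f$ from $F$ by applying the multiplier
$\sum_{a\in\Z}\eta_j(\xi-a/L)$. By Poisson summation, with $t_j:=M_j/L$,
\[ \Pi^{Q,y}_{\eta_j}f(x)=\sum_{m\in\Z}t_j^{-1}\check\eta(m/t_j)F(x+Lm). \]
Now apply \eqref{lep} on each residue class modulo $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
Use the first line of \eqref{B}, Minkowski's inequality, the product rule in
\eqref{var}, and H\"older's inequality. The left side is at most
\[ \sup_{t,y}\
\big\|(\Pi^{Q,y}_{\varphi^Q_{N,t}}f)_{N\in\D_Q}\big\|_{\ell^{q_1}(\Z;\V^\rho)}\
\big\|(\Pi^{Q,P(y)}_{\psi^Q_{N,t}}g)_{N\in\D_Q}\big\|_{\ell^{q_2}(\Z;\V^\rho)}. \]
Apply Proposition \ref{lin} with scales $N/Q$ and shifts $tN$, and again with
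scales $N^d/Q$ and shifts $P(tN)$.
\end{proof}

\section{The single-scale estimate: applying the inverse theorem}

Let $N$ be a positive integer and let $G:=\Z/C_PN^d\Z$, where $C_P$ is a large
integer depending only on $P$. We use the following form of the inverse theorem
of Peluse and Prendiville \cite{PP} and Peluse \cite{P}. It is proved in
Appendix \ref{inv-app}.

\begin{theorem}[Inverse theorem]\label{inv}
There is $C_1\ge1$, depending only on $P$, with the following property. If
$0<\delta\le\frac12$ and $f,g\colon G\to\CC$ satisfy $|f|,|g|\le1$ and
$\|A_N(f,g)\|_{L^1(G)}\ge\delta$, then
\[ \sum_{\xi\in\hat G\cap\M(\delta^{-C_1},N)}|\hat f(\xi)|^2\ge\delta^{C_1}. \]
\end{theorem}

\begin{proposition}[Minor arc estimate]\label{minor}
Let $1\le Q\le N$ and $f,g\in\ell^2(\Z)$. Suppose that either
\textup{(i)} $\hat f$ vanishes on $\M(Q,N)$, or
\textup{(ii)} $\hat g$ vanishes on $\M(Q,N^d)$. Then
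$\|A_N(f,g)\|_1\lesssim Q^{-c}\|f\|_2\|g\|_2$.
\end{proposition}

\begin{proof}
\emph{Step 1: an improving bound on $G$.} Let
$w(\zeta):=\E_{n\in[N]}e(\zeta(P(n)-n))$. By \eqref{weyl} and \eqref{count},
$|w|\ge\delta$ at no more than $\delta^{-O(1)}$ points of $\hat G$, for any
$\delta\le\frac12$. Hence $\|w\|_{\ell^m(\hat G)}\lesssim1$ for some finite
$m\ge2$. Define $1<s<2$ by $\frac2{s'}+\frac1m=1$. By H\"older and
Hausdorff--Young, all $f,g\colon G\to\CC$ satisfy
\begin{equation}\label{improve}
\|A_N(f,g)\|_{L^1(G)}\le\sum_{\zeta\in\hat G}\widehat{|f|}(-\zeta)\,
\widehat{|g|}(\zeta)\,w(\zeta)\lesssim\|f\|_{L^s(G)}\|g\|_{L^s(G)}.
\end{equation}

Fix an even integer $\kappa\ge\max(s',6C_1+2)$. The proposition is trivial for
bounded $Q$, and replacing $Q$ by a small power of itself only changes $c$. So
we may assume that $Q$ is a large integer with $Q^{3\kappa+1}\le N$. Let
$\Pi:=\Pi^{Q,0}_{\eta(N\cdot/Q)}$. This is convolution with the summable kernel
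\[ \frac QN\,\check\eta\Big(\frac{Qn}N\Big)\sum_{\alpha\in\Sigma_Q}e(\alpha n), \]
so it also acts on functions on $G$. Applying Theorem \ref{iw} to long
truncations of periodic functions shows that it has norm $O(Q^\eps)$ on
$L^s(G)$ and on $L^\kappa(G)$.

\emph{Step 2: truncation.} Let $|f|,|g|\le1$ on $G$, and put
$L:=(Q/2)^{1/(2C_1)}$. Split $(1-\Pi)f=f_1+f_2$, where $f_1$ is the restriction
to the set on which $|(1-\Pi)f|\le L$. Taking $\eps=1/\kappa$ gives
\[ \|f_2\|_{L^2(G)}^2\le L^{2-\kappa}\|(1-\Pi)f\|_{L^\kappa(G)}^\kappa
\lesssim Q^{-3}\cdot Q=Q^{-2}. \]
On $\M(Q/2,N)$ we have $\hat f_1=-\hat f_2$. Thus $f_1/L$ violates the
conclusion of Theorem \ref{inv} for $\delta=L^{-2}$, since $\delta^{C_1}=2/Q$.
It follows that $\|A_N(f_1,g)\|_{L^1(G)}\le1/L$, and so
$\|A_N((1-\Pi)f,g)\|_{L^1(G)}\lesssim Q^{-c}$. By \eqref{improve}, the same
bilinear operator has norm $O(Q^\eps)$ on $L^s\times L^s$. Interpolation gives,
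for all $f,g$ on $G$,
\begin{equation}\label{cyc}
\|A_N((1-\Pi)f,g)\|_{L^1(G)}\lesssim Q^{-c}\|f\|_{L^2(G)}\|g\|_{L^2(G)}.
\end{equation}

\emph{Step 3: case \textup{(i)}.} The kernel of $\Pi$ has $\ell^1$ norm
$O(1/N)$ outside $[-N^d,N^d]$, so we may delete that part, both on $G$ and on
$\Z$. The values of $A_N((1-\Pi)f,g)$ on an interval $J\subset\Z$ of length
$N^d$ then depend only on the values of $f,g$ on a surrounding interval $J^*$
of length $C_PN^d$. Identify $J^*$ with $G$. By \eqref{cyc}, the $\ell^1(J)$
norm is $O(Q^{-c}\|f\|_{\ell^2(J^*)}\|g\|_{\ell^2(J^*)})$. Sum over a partition
of $\Z$ into intervals $J$, using Cauchy--Schwarz. In case (i) the original
operator satisfies $\Pi f=0$, so this case is proved.

\emph{Step 4: case \textup{(ii)}.} Let $2\le R\le Q^{1/4}$ be an integer and
$\varphi:=\eta(N\cdot/R)$. By case (i), replacing $f$ by
$\Pi^{R,0}_\varphi f$ costs $O(R^{-c}\|f\|_2\|g\|_2)$. For
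$\alpha\in\Sigma_R$ and $0\le n\le N$, let
\[ S_n(x):=\frac1N\sum_{m\in[n]}e(\alpha m)g(x+P(m)). \]
Then $\|S_n\|_2\lesssim Q^{-c}\|g\|_2$ by \eqref{weyl} and Plancherel's
theorem. The contribution of $\alpha$ to $A_N(\Pi^{R,0}_\varphi f,g)(x)$ is
\[ e(\alpha x)\sum_{n\in[N]}f_{\varphi,\alpha}(x+n)(S_n-S_{n-1})(x). \]
We have $\|f_{\varphi,\alpha}\|_2\le\|f\|_2$ and
$\|f_{\varphi,\alpha}(\cdot+1)-f_{\varphi,\alpha}\|_2\lesssim\frac RN\|f\|_2$.
Summation by parts therefore bounds the $\ell^1$ norm of this contribution by
$O(RQ^{-c}\|f\|_2\|g\|_2)$. The total is
$O((R^{-c}+R^3Q^{-c})\|f\|_2\|g\|_2)$, and we take $R$ comparable to a small
power of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $\|f\|_2=\|g\|_2=1$, $\varphi:=\eta(N\cdot/Q)$ and
$\psi:=\eta(N^d\cdot/Q)$. By Proposition \ref{minor} with parameter $Q/2$, it
suffices to compare $A_N(\Pi^{Q,0}_\varphi f,\Pi^{Q,0}_\psi g)$ with
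$U_{Q,N}(f,g)$. For $\alpha,\beta\in\Sigma_Q$, put
\[ \Phi(t):=f_{\varphi,\alpha}(\cdot+t)\,g_{\psi,\beta}(\cdot+P(t))
\in\ell^1(\Z). \]
Apart from a common factor $e((\alpha+\beta)x)$, the pair $(\alpha,\beta)$
contributes
\[ \E_{n\in[N]}e(\alpha n+\beta P(n))\Phi(n)\qquad\text{and}\qquad
\sigma(\alpha,\beta)\int_0^1\Phi(tN)\,dt \]
to the two expressions. By Plancherel's theorem, $\|\Phi(t)\|_1\le1$ and
$\|\Phi'(t)\|_1\lesssim Q/N$ for $0\le t\le N$. The partial sums of
$e(\alpha n+\beta P(n))-\sigma(\alpha,\beta)$ are $O(Q^2)$, by periodicity.
Summing by parts, we find that the two contributions differ by $O(Q^3/N)$ in
$\ell^1$. There are at most $Q^4$ pairs, and $Q^7/N\le1/Q$.
\end{proof}

\section{The maximal estimate: separating mean and covariance}\label{max-sec}

We now prove Theorem \ref{gain}. Normalize $\|f\|_2=\|g\|_2=1$, and let $N$
range over $\D_Q$. For $R\in\{Q/2,Q\}$, define
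\[ \varphi^R_N:=\int_0^1\varphi^R_{N,t}\,dt,\qquad
\psi^R_N:=\int_0^1\psi^R_{N,t}\,dt,\qquad
W_{R,N}:=\B^R[\varphi^R_N,\psi^R_N]. \]
Since $\B^R$ is bilinear in its two symbols,
\begin{equation}\label{cov}
U_{R,N}=W_{R,N}+\mathcal C_{R,N},\qquad \mathcal C_{R,N}:=\int_0^1
\B^R[\varphi^R_{N,t}-\varphi^R_N,\ \psi^R_{N,t}-\psi^R_N]\,dt.
\end{equation}

\begin{proposition}[Estimate for the mean]\label{mean}
One has $\|\sup_N|(W_{Q,N}-W_{Q/2,N})(f,g)|\|_1\lesssim Q^{-c}$.
\end{proposition}

\subsection{The covariance}
We first deduce Theorem \ref{gain} from this proposition. Let
$E_N:=\mathcal C_{Q,N}-\mathcal C_{Q/2,N}$. Theorem \ref{single} and
Proposition \ref{mean} give $\|E_N\|\lesssim Q^{-c}$. For $i,j\in\Z$, let
$f^{N,i}$ and $g^{N,j}$ be the Fourier restrictions of $f$ and $g$ to
\[ \{2^{i-1}<N\dist(\xi,\Sigma_Q)\le2^i\}\qquad\text{and}\qquad
\{2^{j-1}<N^d\dist(\xi,\Sigma_Q)\le2^j\}. \]
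Only the pieces with $2^i,2^j\le Q$ contribute to $E_N(f,g)$. The two symbols
in \eqref{cov} are $O(\min(1,N|\theta|))$ and $O(\min(1,N^d|\theta|))$. So the
first line of \eqref{B} and Plancherel's theorem, together with the bound on
$\|E_N\|$, give
\[ \|E_N(f^{N,i},g^{N,j})\|_1\lesssim
\min(Q^{-c},2^i,2^j)\,\|f^{N,i}\|_2\|g^{N,j}\|_2. \]
By lacunarity, $\sum_N\|f^{N,i}\|_2^2\lesssim1$ and
$\sum_N\|g^{N,j}\|_2^2\lesssim1$ for each $i,j$. Therefore
\[ \sum_N\|E_N(f,g)\|_1\lesssim\sum_{2^i,2^j\le Q}\min(Q^{-c},2^i,2^j)
\lesssim Q^{-c/3}\log^2Q, \]
and Theorem \ref{gain} follows.

\subsection{A chaining lemma}
The next lemma bounds a maximal function using only an operator norm into
$L^1$. This is why no $p$-adic estimates are needed.

\begin{lemma}[Bilinear chaining]\label{chain}
Let $K\ge2$ and $\rho>2$, and let $Y$ be a measure space. Suppose that
$\mathcal B\colon\CC^K\times\CC^K\to L^1(Y)$ is bilinear and
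$\|\mathcal B(a,b)\|_1\le\delta|a||b|$, where $|\cdot|$ is the Euclidean norm.
Then all finite sequences $(a_N),(b_N)$ in $\CC^K$ satisfy
\[ \Big\|\sup_N|\mathcal B(a_N,b_N)|\Big\|_1\lesssim_\rho
\delta K^{\rho-2}(\log K)\,\|(a_N)\|_{\V^\rho}\|(b_N)\|_{\V^\rho}. \]
\end{lemma}

\begin{proof}
Normalize both variational norms to $1$, and let $s:=\lceil\log_2K\rceil$. Put
$\mathcal N_0:=\{0\}$. For $1\le l\le s$, let $\mathcal N_l$ be a maximal
$2^{-l}$-separated subset of $\{a_N\}$. The variation bound gives
$\#\mathcal N_l\le1+2^{l\rho}$. Each point of $\mathcal N_l$ has a parent in
$\mathcal N_{l-1}$ at distance at most $2^{1-l}$.

Let $(v_i)$ list the differences between points and their parents, together
with the $K$ coordinate vectors multiplied by $2^{-s}$. Then
\[ \sum_i|v_i|^2\lesssim\sum_{l\le s}2^{l(\rho-2)}+K4^{-s}\lesssim K^{\rho-2}. \]
Each $a_N$ is a sum of $s$ of the differences and a vector of length at most
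$2^{-s}$. Hence $a_N=\sum_i\gamma_{N,i}v_i$ with
$\sum_i|\gamma_{N,i}|^2\le s+1$. Construct $(w_j)$ from $(b_N)$ in the same
way. By Cauchy--Schwarz, at each point of $Y$,
\[ \sup_N|\mathcal B(a_N,b_N)|\le(s+1)
\Big(\sum_{i,j}|\mathcal B(v_i,w_j)|^2\Big)^{1/2}. \]
Let $\epsilon_i,\epsilon_j'$ be independent random signs. By Khintchine's
inequality in each family of signs, the $L^1$ norm of the square function is
\[ \lesssim\E\Big\|\mathcal B\Big(\sum_i\epsilon_iv_i,\sum_j\epsilon_j'w_j\Big)
\Big\|_1\le\delta\Big(\sum_i|v_i|^2\Big)^{1/2}\Big(\sum_j|w_j|^2\Big)^{1/2}
\lesssim\delta K^{\rho-2}.\qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{mean}}
Write $W_{Q,N}-W_{Q/2,N}$ as
\begin{equation}\label{three}
(\B^Q-\B^{Q/2})[\varphi^Q_N,\psi^Q_N]
+\B^{Q/2}[\varphi^Q_N-\varphi^{Q/2}_N,\psi^Q_N]
+\B^{Q/2}[\varphi^{Q/2}_N,\psi^Q_N-\psi^{Q/2}_N].
\end{equation}

\emph{The last two terms.} The symbol $\varphi^Q_N-\varphi^{Q/2}_N$ is
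supported in $Q/4\le N|\theta|\le Q$ and is $O(1/Q)$. The symbol
$\psi^Q_N-\psi^{Q/2}_N$ is supported in $Q/4\le N^d|\theta|\le Q$ and is
$O(Q^{-1/d})$, by van der Corput's lemma. These supports have bounded overlap
as $N$ varies. Use the first line of \eqref{B} and fix $y$. The factor
containing a difference of symbols has a square function in $N$ of $\ell^2$
norm $O(Q^{-1/d})$, by Plancherel's theorem. The other factor has a maximal
function of $\ell^2$ norm $O(Q^\eps)$, by Proposition \ref{lin} and integration
in $t$. So these terms contribute $O(Q^{\eps-1/d})$.

\emph{An arithmetic bound.} For $a,b\in\CC^{\Sigma_Q}$, put
\[ \mathcal B(a,b)(x):=\sum_{(\alpha,\beta)\in\Sigma_Q^2\setminus\Sigma_{Q/2}^2}
\sigma(\alpha,\beta)\,a_\alpha b_\beta\,e((\alpha+\beta)x). \]
Let $N_0:=Q^8$ and $L:=N_0^d$. We claim that for every $x\in\Z$,
\begin{equation}\label{arith}
\E_{u\in[L]}|\mathcal B(a,b)(x+u)|\lesssim Q^{-c}|a||b|.
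\end{equation}
Modulating $a$ and $b$, we may take $x=0$. Fix a strictly positive Schwartz
function $\chi$ with Fourier support in $[-\frac12,\frac12]$, and let
\[ F(u):=\chi(u/L)\sum_\alpha a_\alpha e(\alpha u),\qquad
F'(u):=\chi(u/L)\sum_\beta b_\beta e(\beta u). \]
Then $\|F\|_2\|F'\|_2\lesssim L|a||b|$. The cutoffs in $U_{Q,N_0}$ and
$U_{Q/2,N_0}$ equal $1$ for $|\theta|\le\frac1{2L}$, so
\[ (U_{Q,N_0}-U_{Q/2,N_0})(F,F')(u)=\mathcal B(a,b)(u)\int_0^1
\chi\Big(\frac{u+tN_0}L\Big)\chi\Big(\frac{u+P(tN_0)}L\Big)dt. \]
The integral is $\gtrsim1$ for $u\in[L]$. Thus \eqref{arith} follows from
Theorem \ref{single}.

\emph{The first term.} Define vectors
$a_N(x):=(f_{\varphi^Q_N,\alpha}(x))_{\alpha\in\Sigma_Q}$ and
$b_N(x):=(g_{\psi^Q_N,\beta}(x))_{\beta\in\Sigma_Q}$. The first term of
\eqref{three}, applied to $(f,g)$, is $\mathcal B(a_N(x),b_N(x))(x)$. The
$\ell^1$ norm of its maximal function equals
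\begin{equation}\label{shifted}
\sum_x\E_{u\in[L]}\sup_N|\mathcal B(a_N(x+u),b_N(x+u))(x+u)|.
\end{equation}
By Plancherel's theorem, $\|a_N\|_2\le1$ and
$\|a_N(\cdot+u)-a_N\|_2\lesssim LQ/N$, and likewise for $b_N$. Also
$|\mathcal B(a,b)|\le Q^2|a||b|$ pointwise. We may therefore replace
$a_N(x+u),b_N(x+u)$ by $a_N(x),b_N(x)$ in \eqref{shifted}, with total error
$O(\sum_NQ^3L/N)=O(1/Q)$.

For each $x$, apply Lemma \ref{chain} with $Y=[L]$ and the bound \eqref{arith}.
This shows that \eqref{shifted} is
\[ \lesssim Q^{-1}+Q^{-c+2(\rho-2)}(\log Q)
\sum_x\|(a_N(x))_N\|_{\V^\rho}\|(b_N(x))_N\|_{\V^\rho}. \]
Since $\rho\ge2$, Minkowski's inequality gives the first bound in
\[ \sum_x\|(a_N(x))_N\|_{\V^\rho}^2\lesssim\sum_{\alpha\in\Sigma_Q}
\|(f_{\varphi^Q_N,\alpha})_N\|_{\ell^2(\Z;\V^\rho)}^2\lesssim Q^\eps. \]
For the second, apply Proposition \ref{lin} to the Fourier restriction of $f$
to each of the disjoint arcs $|\xi-\alpha|<\frac12Q^{-2}$, and integrate in
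$t$. The same estimate holds for $b_N$. By Cauchy--Schwarz, \eqref{shifted} is
$O(Q^{-1}+Q^{-c+2(\rho-2)+\eps}\log Q)$. Here $c$ does not depend on $\rho$ or
$\eps$, so we finish by taking $\rho-2$ and $\eps$ small.\qed

\medskip
This proves Theorem \ref{main}, given Theorems \ref{iw} and \ref{inv}.

\appendix
\section{The Ionescu--Wainger theorem}\label{iw-app}

For the fractions $\Sigma_Q$ this theorem was first proved in \cite{KMPWW}. As
in \cite{IW,T}, we expand an even moment and discard the terms in which some
prime occurs only once. We estimate the remaining terms by the large sieve and
an iterated H\"older inequality in the spirit of \cite{MV,Fi}. The role of
\eqref{cond} resembles that of the globalness hypothesis in \cite{KLLM}.

Let $Y:=\Z/Q!\Z$. For an interval $I$ of $H\ge Q^3$ integers and
$u\colon I\to\CC$, put
\[ R_Iu(z):=\sum_{\alpha\in\Sigma_Q}\E_{n\in I}u(n)e(\alpha(z-n))
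\qquad(z\in Y). \]

\begin{lemma}[Local estimate]\label{local}
For even $k\ge2$, one has
$\E_{z\in Y}|R_Iu(z)|^k\lesssim Q^\eps\,\E_{n\in I}|u(n)|^k$.
\end{lemma}

\begin{proof}
The case $k=2$ is the large sieve. By Marcinkiewicz interpolation from
restricted type estimates, it suffices to prove for every even $k$ that
\begin{equation}\label{restr}
\E_Y|R_Iu|^k\lesssim Q^\eps\,\E_I|u|^2\qquad\text{whenever }|u|\le1.
\end{equation}
Write $Y=\prod_\ell Y_\ell$ as the product of its primary components, and put
$Y_b:=\prod_{\ell\mid b}Y_\ell$ for squarefree $b$. Let $u_b$ be the part of
$R_Iu$ coming from fractions whose reduced denominator has radical $b$. It
depends only on the coordinate $z_b\in Y_b$, has mean zero in $z_\ell$ for each
prime $\ell\mid b$, and vanishes if $b>Q$.

We claim that for every squarefree $a\le Q$ and every $z_a\in Y_a$,
\begin{equation}\label{cond}
\sum_{b:\,(a,b)=1}\E_{z_b\in Y_b}|u_{ab}(z_a,z_b)|^2\lesssim Q^\eps.
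\end{equation}
Let $z$ be an integer representing $z_a$. By Parseval's identity the left side
equals
\[ \sum_\beta\Big|\sum_{q\le Q/q_\beta,\ \mathrm{rad}(q)=a}
\E_{n\in I}u(n)\,c_q(z-n)\,e(-\beta n)\Big|^2. \]
Here $\beta$ runs over the elements of $\Sigma_Q$ whose denominator $q_\beta$
is coprime to $a$, and $c_q(m)=\sum_{s\mid q}\mu(q/s)\,s\,1_{s\mid m}$ is
Ramanujan's sum. The number of $q\le Q$ with radical $a$ is at most
\[ \sum_{\mathrm{rad}(q)=a}(Q/q)^\eps
=Q^\eps\prod_{\ell\mid a}(\ell^\eps-1)^{-1}\lesssim Q^\eps, \]
and each has $O(Q^\eps)$ divisors $s$. For each such $s$ the points $s\beta$
are distinct elements of $\Sigma_Q$, and $H/s\ge Q^2$. The large sieve on the
progression $n\equiv z\pmod s$ therefore gives
\[ \sum_\beta\big|\E_{n\in I}u(n)\,s1_{s\mid z-n}\,e(-\beta n)\big|^2\lesssim1. \]
Now \eqref{cond} follows from the triangle inequality in $\ell^2$.

Expand $\E_Y|\sum_bu_b|^k$. A tuple $(b_1,\dots,b_k)$ contributes zero if some
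prime divides exactly one $b_i$. Every other tuple has the form
$b_i=\prod_{S\ni i}d_S$, where $S$ runs over the subsets of $[k]$ with
$\#S\ge2$, and the $d_S$ are squarefree and pairwise coprime. Let $Z$ be the
disjoint union of the probability spaces $Y_b$ over squarefree $b\le Q$. For
variables $w_S=(d_S,z_S)\in Z$, define
\[ F_i((w_S)_{S\ni i}):=|u_{b_i}((z_S)_{S\ni i})| \]
if the $d_S$ with $S\ni i$ are pairwise coprime, and $F_i:=0$ otherwise. Then
\[ \E_Y|R_Iu|^k\le\int\prod_{i=1}^kF_i\ \prod_Sdw_S. \]

By \eqref{cond} and the divisor bound, the integral of $F_i^2$ over any subset
of its variables, including the empty subset, is $O(Q^\eps)$ uniformly in the
other variables. Divide each $F_i$ by a factor $O(Q^\eps)$ so that all these
integrals are at most $1$.

Integrate out the $w_S$ one at a time, in order of non-decreasing $\#S$. Let
$J_i$ be the integral of $F_i^2$ over those of its variables that have been
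treated so far. The initial integrand is $\prod_iJ_i^{1/2}$. We claim that
after $w_S$ is treated, the result is at most $\prod_iJ_i^{1/\#S}$. Indeed,
since $J_i\le1$, we may first lower all the exponents to $1/\#S$. Only the
$\#S$ factors with $i\in S$ involve $w_S$, and H\"older's inequality applies to
them. At the end we are left with $\prod_i(\int F_i^2)^{1/k}$. Finally,
\[ \int F_i^2\lesssim Q^\eps\sum_b\E_Y|u_b|^2\lesssim Q^\eps\,\E_I|u|^2 \]
by the divisor bound and the large sieve. This proves \eqref{restr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iw}]
By duality and interpolation we may take $q=k$, and we may assume that $f$ is
finitely supported. Following the sampling viewpoint of \cite{T}, define
\[ F_\varphi(x,z):=\sum_{\alpha\in\Sigma_Q}f_{\varphi,\alpha}(x)e(\alpha z)
\qquad((x,z)\in\R\times Y). \]
Expanding $\|\Pi^{Q,y}_\varphi f\|_k^k$ produces terms
$\sum_{x\in\Z}e(\gamma(x+y))\Psi(x)$. Here $\gamma\in\TT$ has denominator at
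most $Q^k$, and the Schwartz function $\Psi$ has Fourier support in
$|\theta|\le kQ^{-3k}<Q^{-k}$. By Poisson summation, such a term equals
$\int_\R\Psi$ if $\gamma=0$, and vanishes otherwise. Hence, with $H:=Q^{2k}$
and $\chi:=\eta(H\,\cdot)$, which equals $1$ on the support of $\varphi$,
\[ \|\Pi^{Q,y}_\varphi f\|_k=\|F_\varphi\|_{L^k(\R\times Y)}
\le\|\varphi\|_{M_k}\|F_\chi\|_{L^k(\R\times Y)}. \]
Partition $\Z$ into intervals $I$ of length $H$. Then
$F_\chi(x,\cdot)=\sum_IR_I\big(\check\eta(\frac{x-\cdot}H)f\big)$, so Lemma
\ref{local} gives
\[ \|F_\chi(x,\cdot)\|_{L^k(Y)}\lesssim Q^\eps\sum_I
\Big(1+\frac{\dist(x,I)}H\Big)^{-2}H^{-1/k}\|f\|_{\ell^k(I)}. \]
By Young's inequality, the right side has $L^k(\R)$ norm $O(Q^\eps\|f\|_k)$.
\end{proof}

\section{The inverse theorem}\label{inv-app}

We follow the three steps of \cite{PP,P}: Bergelson's PET induction \cite{Ber},
concatenation in the sense of Tao and Ziegler \cite{TZ}, and degree lowering.
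The doubling inequality \eqref{double} is in the manner of Kuca \cite{Ku} and
of Kravitz, Kuca and Leng \cite{KKL}. Working in the cyclic group $G$, with box
norms built from arbitrary probability measures, removes nearly all error
terms.

In this appendix a quantity is \emph{large} if its modulus is at least
$\delta^{O(1)}$, and a function is \emph{bounded} if its modulus is at most
$1$. The letter $k$ no longer denotes an exponent. We may assume that $N$
exceeds any fixed power of $1/\delta$. Otherwise $\M(\delta^{-C_1},N)=\TT$ for
suitable $C_1$, and Theorem \ref{inv} follows from $\|f\|_{L^2(G)}\ge\delta$.

\subsection{Box norms}
Let $z=(z_1,\dots,z_k)$ have independent coordinates, and let $z^0,z^1$ be
independent copies of $z$. For $\omega\in\{0,1\}^k$ write
$z^\omega:=(z_i^{\omega_i})_i$, and let $\mathsf C$ denote complex conjugation.
If each $b_i$ is bounded and does not depend on $z_i$, then $k$ applications of
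Cauchy--Schwarz give
\begin{equation}\label{box}
\Big|\E_zF(z)\prod_{i=1}^kb_i(z)\Big|^{2^k}\le
\E_{z^0,z^1}\prod_\omega\mathsf C^{|\omega|}F(z^\omega).
\end{equation}
Suppose now that $z_i$ has law $\mu_i$ on $G$. Put $h_i:=z_i^1-z_i^0$ and
$\Delta_hg(x):=g(x)\overline{g(x+h)}$, and define
\[ [g]_{\mu_1,\dots,\mu_k}:=\E_{x,z^0,z^1}\prod_\omega\mathsf C^{|\omega|}
g\Big(x+\sum_iz_i^{\omega_i}\Big)
=\E_{x,h}\Delta_{h_1}\cdots\Delta_{h_k}g(x). \]
For bounded $g$ this lies in $[0,1]$. It is symmetric in the $\mu_i$, and it
equals $\E_{h_1}[\Delta_{h_1}g]_{\mu_2,\dots,\mu_k}$. We write $[g]_k$ when all
the $\mu_i$ are uniform; thus $[g]_2=\sum_\xi|\hat g(\xi)|^4$. For bounded
$g_\omega$,
\begin{equation}\label{gcs}
\Big|\E_{x,h}\,g(x)\prod_{\omega\ne0}g_\omega(x+\omega\cdot h)\Big|^{2^k}
\le[g]_{\mu_1,\dots,\mu_k}.
\end{equation}
To see this, replace $x$ by $x+\sum_iz_i^0$ and apply \eqref{box} in $z^0$.

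\subsection{Linearization}
\begin{lemma}[PET induction]\label{pet}
There are integer polynomials $c_1,\dots,c_k$ in variables $a=(a_1,\dots,a_t)$,
depending only on $P$ and each of total degree exactly $d-1$, with the
following property. If $f,g$ are bounded and $\|A_N(f,g)\|_{L^1(G)}$ is large,
then so is $\E_a[g]_{\mu_{1,a},\dots,\mu_{k,a}}$. Here $a$ is uniform in
$(\Z\cap[-N,N])^t$, and $\mu_{i,a}$ is the law of $c_i(a)m$ for $m$ uniform in
$[N']$, where $N'\le N$ is an integer with $N'/N$ large.
\end{lemma}

\begin{proof}
Degrees and leading terms of elements of $\Z[n,a]$ refer to the variable $n$.
Call such a polynomial \emph{full} if it has degree $l\ge1$ and its leading
coefficient has total degree exactly $d-l$ in $a$. Call a list $p_0,\dots,p_j$
of polynomials of positive degree \emph{admissible} if $p_0$ has maximal
degree, and $p_0$ and all $p_0-p_i$ with $i\ne0$ are full. We maintain an
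admissible list for which
\begin{equation}\label{state}
\E_a\E_x\Big|\frac1N\sum_{n\in I_a}g(x+p_0(n,a))
\prod_{i=1}^jg_{i,a}(x+p_i(n,a))\Big|
\end{equation}
is large, for some intervals $I_a\subset[N]$ and bounded functions $g_{i,a}$.
The initial list is $P(n),n$, which is admissible because $d\ge2$.

Suppose that $l:=\deg p_0\ge2$. Choose a member $p_*$ of least degree, if
possible with leading term different from that of $p_0$. Apply Cauchy--Schwarz
to \eqref{state}, call the two summation variables $n+b$ and $n$, and replace
$x$ by $x-p_*(n)$. We obtain a large expression of the same form, with the
extra parameter $b$, the intervals $I_a\cap(I_a-b)$, and the list
\[ p_i(n+b)-p_*(n),\qquad p_i(n)-p_*(n)\qquad(0\le i\le j). \]
Members that do not depend on $n$ are discarded. The distinguished member is
$p_0':=p_0(n+b)-p_*(n)$, which carries the function $g$.

The new list is admissible. Indeed, $p_0'$ and its differences with the other
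members have the form $(p_0-p_i)(n+b)$ with $i\ne0$, which is full, or the form
\[ \big(p_0(n+b)-p_0(n)\big)+(p_0-p_i)(n). \]
The first summand is full of degree $l-1$ and divisible by $b$. The second is
full or zero, and does not involve $b$. No cancellation can occur, so the sum
is full, of degree at least $l-1$. If $p_*$ and $p_0$ have different leading
terms, then $\deg p_0'=l$. Otherwise all the old members have the same leading
term, and all the new ones have degree at most $l-1$. In both cases $p_0'$ has
maximal degree.

Let $w_s$ be the number of distinct leading terms of degree $s$ in the list.
The step preserves $w_s$ for $s>\deg p_*$ and lowers it by one for
$s=\deg p_*$. Thus $(w_d,\dots,w_1)$ decreases lexicographically. The lists
depend only on $P$, so after $O(1)$ steps all members are linear.

Now remove the absolute value in \eqref{state} by inserting one more bounded
function of $x$ and $a$, and replace $x$ by $x-p_0(n,a)$. After renaming the
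functions, we find that
\[ \E_{a,x}\frac1N\sum_{n\in I_a}g(x)\prod_{i=1}^kg_{i,a}(x-c_i(a)n) \]
is large. Each $c_i$ has total degree $d-1$, by fullness. Replace $n$ in the
summand by $n+m_1+\dots+m_k$ and average over $m_i\in[N']$. The error is
$O(N'/N)$, which is acceptable when $N'/N$ is about a suitable power of
$\delta$. Finally replace $x$ by $x+\sum_ic_i(a)m_i$. The factor $g_{i,a}$ no
longer depends on $m_i$, so \eqref{box} gives the result.
\end{proof}

These measures have few large Fourier coefficients on average. The quantity
$\E_a|\hat\mu_{i,a}(\xi)|^2$ is the mean of $e(\xi c_i(a)(m-m'))$ over a box in
$\Z^{t+2}$. Fix an integer vector $v$ at which the degree $d$ homogeneous part
of $c_i(a)(m-m')$ is non-zero. The box splits into $O(N^{t+1})$ progressions of
step $v$ and length $O(N)$. On each of them this polynomial has degree $d$ and
the same leading coefficient. If the mean is at least $\tau$, then the sum over
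some progression has modulus at least $\tau\delta^{O(1)}N$, and Weyl's
inequality gives $\xi\in\M((\tau\delta)^{-O(1)},N^d)$. By \eqref{count}, there
are at most $(\tau\delta)^{-O(1)}$ such $\xi\in\hat G$. Summing over dyadic
$\tau$, we find a power of two $J=O(1)$ and a number
$1\le K\le\delta^{-O(1)}$ with
\begin{equation}\label{moment}
\sum_{\xi\in\hat G}\big(\E_a|\hat\mu_{i,a}(\xi)|^2\big)^J\le K
\qquad(1\le i\le k).
\end{equation}

\subsection{Concatenation}
\begin{lemma}[Concatenation]\label{concat}
Let $\mu_{1,a},\dots,\mu_{k,a}$ be any probability measures on $G$ that depend
on a random parameter $a$ and satisfy \eqref{moment}. There are $s\ge2$ and
$C\ge1$, depending only on $k$ and $J$, such that every bounded $g$ satisfies
\[ \E_a[g]_{\mu_{1,a},\dots,\mu_{k,a}}\le K^C[g]_s^{1/C}. \]
\end{lemma}

\begin{proof}
We induct on $k$. For $k=1$, the left side is
$\sum_\xi|\hat g(\xi)|^2\,\E_a|\hat\mu_{1,a}(\xi)|^2$. By Jensen's inequality
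its $J$th power is at most $K\|\hat g\|_\infty^2\le K[g]_2^{1/2}$.

For $k\ge2$, write $\mu_a:=\mu_{1,a}$, and let $\nu_a$ stand for the list
$\mu_{2,a},\dots,\mu_{k,a}$. Then
\[ \E_a[g]_{\mu_a,\nu_a}=\E_x\,g(x)\,\E_{a,h}\overline{g(x+h)}D_{a,h}(x), \]
where $h$ is the difference variable for $\mu_a$. The function $D_{a,h}(x)$ is
the average of
$\prod_{\omega\ne0}\mathsf C^{|\omega|}\Delta_hg(x+\omega\cdot\mathbf h)$ over
the difference variables $\mathbf h$ for $\nu_a$. By Cauchy--Schwarz in $x$,
the square of the left side is at most
\[ \E_{a,h,a',h'}\E_x\,\Delta_{h-h'}g(x+h')\,D_{a,h}(x)\overline{D_{a',h'}(x)}, \]
with $(a',h')$ an independent copy of $(a,h)$. Apply \eqref{gcs} to the inner
average, using the $2k-2$ measures $\nu_a,\nu_{a'}$ and taking the unused
$g_\omega$ to be $1$. Since $h-h'$ is distributed as the difference variable
for $\mu_a*\mu_{a'}$, we obtain
\begin{equation}\label{double}
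\big(\E_a[g]_{\mu_a,\nu_a}\big)^{2^{2k-1}}\le
\E_{a,a'}[g]_{\mu_a*\mu_{a'},\nu_a,\nu_{a'}}.
\end{equation}

This inequality did not use \eqref{moment}, so it can be iterated. After
$\log_2J$ steps, a fixed power of $\E_a[g]_{\mu_a,\nu_a}$ is bounded by
\[ \E_{a^1,\dots,a^J}\E_h[\Delta_hg]_{\nu_{a^1},\dots,\nu_{a^J}}. \]
Here the $a^j$ are independent copies of $a$, and $h$ is the difference
variable for $\mu_{a^1}*\dots*\mu_{a^J}$. The density of $h$ with respect to
uniform measure has mean square $\sum_\xi\prod_j|\hat\mu_{a^j}(\xi)|^4$, whose
expectation is at most $K$. By Cauchy--Schwarz, the last display is at most
$K^{1/2}$ times the square root of the same expression with $h$ uniform.

Now each $a^j$ occurs only in the block $\nu_{a^j}$ of $k-1$ measures. Fix all
the difference variables outside this block, apply the induction hypothesis to
the corresponding iterated difference of $g$, and average again using Jensen's
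inequality. This replaces the block by uniform measures. Doing so for
$j=1,\dots,J$ completes the induction.
\end{proof}

\subsection{Degree lowering}
For bounded $u,f,g$, let $\Lambda(u,f,g):=\E_xu(x)A_N(f,g)(x)$. Write
$e_\zeta(x):=e(\zeta x)$ for $\zeta\in\hat G$. Then
\[ \Lambda(u,f,e_\zeta)=\sum_{\xi\in\hat G}\hat u(-\xi-\zeta)\hat f(\xi)\,
\E_{n\in[N]}e(\xi n+\zeta P(n)). \]
The terms in which the last average has modulus below $\tau$ contribute at most
$\tau$, by Cauchy--Schwarz. So \eqref{weyl} shows that if
$\Lambda(u,f,e_\zeta)$ is large, then
\begin{equation}\label{char}
\zeta\in\M(\delta^{-O(1)},N^d)\qquad\text{and}\qquad
\sum_{\xi\in\hat G\cap\M(\delta^{-O(1)},N)}|\hat f(\xi)|^2\ \text{ is large}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{inv}]
Choose a bounded $u$ with $\Lambda(u,f,g)\ge\delta$, and put
\[ D_n(x):=u(x-P(n))f(x+n-P(n)),\qquad D:=\E_{n\in[N]}D_n. \]
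Then $\Lambda(u,f,g')=\E_xD(x)g'(x)$ for every $g'$. In particular
$\Lambda(u,f,\overline D)=\|D\|_{L^2(G)}^2\ge\delta^2$. By Lemmas \ref{pet} and
\ref{concat}, $[D]_{s_0}$ is large for some $2\le s_0=O(1)$.

We shall show that if $s\ge1$ and $[D]_{s+2}$ is large, then $[D]_{s+1}$ is
large. It follows that $[D]_2$ is large, so that some Fourier coefficient
$\Lambda(u,f,e_\zeta)$ of $D$ is large. Then \eqref{char} is the desired
conclusion.

For $h\in G^s$ write $\Delta_h:=\Delta_{h_1}\cdots\Delta_{h_s}$. We have
$[D]_{s+2}\le\E_h\|\widehat{\Delta_hD}\|_\infty^2$. So there are a set
$\mathcal H\subset G^s$ of large density and a map $\phi\colon G^s\to\hat G$
such that $\E_x\Delta_hD(x)e(\phi(h)x)$ is large for every $h\in\mathcal H$.
For a suitable bounded $w$ supported on $\mathcal H$, the average
\[ \E_{x,h}\,w(h)\,e(\phi(h)x)\,\Delta_hD(x) \]
is then large.

Among the factors of $\Delta_hD(x)$, only $\mathsf C^sD(x+h_1+\dots+h_s)$
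depends on every $h_i$. Expand this factor as an average over $n$, and apply
\eqref{box} in $h$ for fixed $x$ and $n$. A product of translates of $D_n$ and
$\overline{D_n}$ again has the form $u'(x-P(n))f'(x+n-P(n))$. We conclude that
\[ \E_{h^0,h^1}1_{\mathcal H}(h^0)\,|\Lambda(u',f',e_\zeta)| \]
is large, where $\zeta:=\sum_\omega(-1)^{|\omega|}\phi(h^\omega)$, and $u',f'$
are bounded functions depending on $h^0,h^1$.

By \eqref{char} and \eqref{count}, for a large proportion of pairs $(h^0,h^1)$
we have $h^0\in\mathcal H$, with $\zeta$ in a fixed set of size
$\delta^{-O(1)}$. Fix $\zeta$ and $h^1$ by the pigeonhole principle, and solve
for $\phi(h^0)$. On a subset of $\mathcal H$ of large density we get
$\phi=\phi_1+\dots+\phi_s$, where $\phi_i\colon G^s\to\hat G$ does not depend
on $h_i$. By positivity,
\[ \E_h\Big|\E_x\Delta_hD(x)\,e\Big(x\sum_i\phi_i(h)\Big)\Big|^2
=\E_{x,y\in G}\E_h\,\Delta_h\Delta_yD(x)\prod_ie(-y\phi_i(h)) \]
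is large. Apply \eqref{box} in $h$ for fixed $x$ and $y$. Every factor other
than $\mathsf C^s\Delta_yD(x+h_1+\dots+h_s)$ is independent of some $h_i$, so
$\E_y[\Delta_yD]_s=[D]_{s+1}$ is large.
\end{proof}

\end{document}
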